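\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Amp{\mathrm{Amp}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\GL{\mathrm{GL}}
\newcommand\NE{\overline{\mathrm{NE}}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\Nefe{\mathrm{Nef}^e}
\newcommand\Nefp{\mathrm{Nef}^+}
\newcommand\id{\mathrm{id}}
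\newcommand\eps{\varepsilon}

\begin{document}

\title[The Cone Conjecture for Schoen varieties]{A short proof of the Cone Conjecture for Schoen varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gachet, Lin and Wang proved the Kawamata--Morrison--Totaro Cone Conjecture for the nef cones of Schoen pairs. We give a short proof of their theorem, in full generality, from textbook results. Presenting each rational elliptic factor as the blow-up of a del Pezzo surface of degree one allows the Lefschetz hyperplane theorem to compute the N\'eron--Severi space in every dimension, and provides a polyhedral cone whose translates cover the closed nef cone. The fundamental domain is then constructed directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cone Conjecture}

The nef cone of a Fano manifold is generated by finitely many semiample classes. Once the anticanonical class is only semiample, there may be infinitely many extremal rays, as on a general rational elliptic surface. Morrison \cite{Mo93}, Kawamata \cite{Ka97} and Totaro \cite{To10} predicted that automorphisms account for this failure of finiteness.

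For a projective variety $X$, let $\Nefe(X)$ be the cone of classes that are both nef and effective, and let $\Nefp(X)$ be the convex hull of the rational nef classes. For a divisor $\Delta$ on $X$, let $\Aut(X,\Delta)$ be the group of automorphisms preserving the support of $\Delta$.

\begin{conjecture}[Cone Conjecture for nef cones]\label{conj}
If $(X,\Delta)$ is a $\QQ$-factorial projective klt pair with $K_X+\Delta\equiv0$, then $\Aut(X,\Delta)$ acts on $\Nefe(X)$ with a rational polyhedral fundamental domain.
\end{conjecture}

Here a \emph{fundamental domain} is a cone $P$ whose translates $g^*P$ have union $\Nefe(X)$, and such that $P$ and $g^*P$ have disjoint interiors whenever $g^*\ne\id$.

\subsection{Nef cones of fiber products}

The varieties we consider are fiber products over a curve. Their nef cones are related to those of the factors by the following result of Gachet, Lin and Wang, which we reprove in one paragraph.

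\begin{theorem}[\cite{GLW}]\label{thm-dec}
Let $\phi_i\colon W_i\to B$, $i=1,2$, be surjective morphisms from projective varieties to a projective curve. Suppose that $W=W_1\times_BW_2$ is irreducible, and that its projections $p_i$ satisfy $N^1(W)_\RR=p_1^*N^1(W_1)_\RR+p_2^*N^1(W_2)_\RR$. Then
\[
\Nef(W)=p_1^*\Nef(W_1)+p_2^*\Nef(W_2),
\]
and the same holds for the ample cones.
\end{theorem}

\subsection{Cone Conjecture for Schoen varieties}

For $i=1,2$, let $Z_i$ be a Fano manifold with $\dim Z_i\ge2$, and let $D_i$ be an ample divisor such that $D_i$ and $-K_{Z_i}-D_i$ are globally generated. Let $W_i\subset\PP^1\times Z_i$ be the total space of a general pencil in $|D_i|$. If the two pencils have no critical value in common, then $X=W_1\times_{\PP^1}W_2$ is smooth and is called a \emph{Schoen variety}. Together with an effective $\QQ$-divisor $\Delta\sim_\QQ-K_X$, it forms a \emph{Schoen pair}, which need not be klt. Our purpose is to give a simpler proof of the main theorem of \cite{GLW}.

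\begin{theorem}[\cite{GLW}]\label{main}
Every Schoen pair $(X,\Delta)$ satisfies
\[
\Nefe(X)=\Nefp(X)=\Nef(X),
\]
and $\Aut(X,\Delta)$ acts on this cone with a rational polyhedral fundamental domain.
\end{theorem}

Like \cite{GLW}, we pass from the factors to the fiber product and conclude by convex geometry. The three steps for which \cite{GLW} needs substantial outside results are simplified as follows.

\begin{enumerate}
\item \emph{The N\'eron--Severi space.} In \cite{GLW}, it is computed from the Picard group of a very general fiber. This takes a non-isogeny statement proved with modular polynomials, a spreading-out theorem, and a study of vertical divisors. We instead map $X$ onto an ample hypersurface of $Z_1\times Z_2$ and apply the Lefschetz theorem. This works in dimension three as well, provided that $Z_i$ is first replaced by a del Pezzo surface of degree one whenever $W_i$ is an elliptic surface.

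\item \emph{The factors.} Their nef cones are obtained in \cite{GLW} from theorems of Koll\'ar and Beltrametti--Ionescu, of Nikulin, and of Totaro. We use a short Chern class computation in dimension at least three, and the same degree one model for elliptic surfaces.

\item \emph{The fundamental domain.} In \cite{GLW}, it comes from Looijenga's theory, together with a construction of a linear form with trivial stabilizer that rests on the Fujiki--Lieberman theorem. We cover the whole \emph{closed} nef cone by translates of one cone generated by finitely many semiample classes. The equality of the three cones is then immediate, and an elementary half-page argument gives the fundamental domain.
\end{enumerate}

The general theorems that we use are listed in Subsection~\ref{ssec-standard}. No result of \cite{GLW} and no known case of Conjecture~\ref{conj} is assumed.

\subsection{Relation to other work}

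\subsubsection{Cone Conjecture}
For Schoen's Calabi--Yau threefolds \cite{Sc88}, Theorem~\ref{main} is due to Grassi and Morrison \cite{GM93}, building on Namikawa \cite{Na91}. The movable cones of these threefolds are treated in \cite{GLSW}. Xu \cite{Xu26} recently proved the Cone Conjecture for rationally connected klt Calabi--Yau pairs, assuming the existence of good minimal models; this does not include Schoen varieties with trivial canonical class.

Our proof of Theorem~\ref{thm-dec} condenses the argument of \cite{GLW}, which extends one in \cite{GM93}. Covering the nef cone of a rational elliptic surface by cones indexed by its $(-1)$-curves is an idea of Totaro \cite[Theorem 8.2]{To08}.

\subsubsection{Lefschetz theorems}
The comparison of a fiber product of pencils with a singular ample hypersurface appears in the work of Chen \cite{Ch26}, who attributes the idea to Kloosterman. There it describes the cohomology in degrees at most $\dim X-2$, which leaves out $H^2$ of a threefold. Chen reaches the next degree by a separate dimension count for Lefschetz fibrations. The degree one model makes such a count unnecessary for us.

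Lemma~\ref{lem-ray} is a special case of known results on Mori cones of ample divisors, going back to Koll\'ar \cite{Ko91} and Wi\'sniewski; see \cite{BI09}. Its reduction to contractions with one-dimensional fibers is the usual one. We have not seen the ensuing jet computation elsewhere; it needs no classification of these contractions.

\subsubsection{Fundamental domains}
Proposition~\ref{pro-domain} is a special case of Looijenga's results \cite{Lo14}. The finiteness argument in its proof occurs in \cite[Lemma 3.7]{Lo14}, and the last step is as in \cite[Lemma 2.2]{To10}. Our observation is that these two steps suffice when the closed cone is covered. In particular, Looijenga's basic theorem on convex hulls of lattice points in open cones is not needed.

\subsection{Structure of the paper}
Section~\ref{sec-prel} collects the standard tools and the convex geometry. Section~\ref{sec-dec} contains the proof of Theorem~\ref{thm-dec}. In Section~\ref{sec-cons} we determine the nef cones of the factors and the N\'eron--Severi space of $X$. Theorem~\ref{main} follows in Section~\ref{sec-proof}.

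\section{Preliminaries}\label{sec-prel}

\subsection{Notations}
Varieties are irreducible and defined over $\CC$. The lattice of Cartier divisors modulo numerical equivalence is $N^1(X)$, and $\NE(X)$ is the closed cone of curves. A cone is \emph{rational polyhedral} if it is generated by finitely many lattice vectors.

\subsection{Standard results}\label{ssec-standard}
Let $Z$ be a projective manifold of dimension $n$.

\begin{enumerate}
\item[(S1)] \emph{Cone, contraction and basepoint-free theorems} \cite[1.24, 1.28, 2.61, 3.3, 3.7]{KM98}. The cone $\NE(Z)$ is the sum of its part where $K_Z\ge0$ and of its $K_Z$-negative extremal rays. Each of these rays has a contraction and is spanned by a rational curve. On a surface of Picard number at least three, it is spanned by a $(-1)$-curve. If $-K_Z$ is nef and big, then $\Nef(Z)$ is generated by finitely many semiample classes.

\item[(S2)] \emph{Deformations of rational curves} \cite[II.1, II.2]{Ko96}. Let $C$ have least degree among the rational curves in an extremal ray. It cannot degenerate to a reducible or multiple cycle, so its deformations form a projective family. That is, there are a projective variety $V$ with $\dim V\ge-K_Z\cdot C+n-3$, a smooth projective morphism $\pi\colon U\to V$ with fibers $\PP^1$, and a morphism $u\colon U\to Z$ with the following property: $u$ maps the fibers of $\pi$ birationally onto curves numerically equivalent to $C$, each curve arising from finitely many fibers.

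\item[(S3)] \emph{Lefschetz hyperplane theorem} \cite[Theorem 3.1.17]{La04}. If $A\subset Z$ is an effective ample divisor, possibly singular, then $H^k(Z,\QQ)\to H^k(A,\QQ)$ is an isomorphism for $k\le n-2$.

\item[(S4)] \emph{Hodge index theorem.} On a smooth projective surface, the orthogonal complement of a real divisor class of positive square is negative definite. By cutting with hyperplanes and resolving, one gets $(H^{m-1}K)^2\ge(H^m)(H^{m-2}K^2)$ for Cartier divisors $H,K$ on a projective variety of dimension $m\ge2$, with $H$ ample.
\end{enumerate}

We also use Dickson's lemma, which is the Hilbert basis theorem for monomial ideals: every subset $T\subset\ZZ_{\ge0}^r$ has a finite subset $T_0$ with $T\subset T_0+\ZZ_{\ge0}^r$.

\subsection{Fundamental domains}

\begin{proposition}\label{pro-domain}
Let $N$ be a lattice, and let $\cC\subset N_\RR$ be a closed convex cone that has non-empty interior and contains no line. Suppose that $\cC=\Gamma\cdot\Pi$ for a subgroup $\Gamma\le\GL(N)$ and a rational polyhedral cone $\Pi$. Then $\Gamma$ acts on $\cC$ with a rational polyhedral fundamental domain.
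\end{proposition}

\begin{proof}
Let $v_1,\dots,v_r\in N$ generate $\Pi$. They span $N_\RR$, since $\Gamma$ is countable. Take a closed ball $\Omega$ in the interior of the dual cone of $\cC$, and $c>0$ such that $\xi(x)\ge c\|x\|$ for all $\xi\in\Omega$ and $x\in\cC$. If $\gamma\in\Gamma$ fixes some $\xi\in\Omega$, then $c\|\gamma v_j\|\le\xi(v_j)$ for all $j$, which leaves finitely many possibilities for $\gamma$. Hence some rational $\xi\in\Omega$ has trivial stabilizer. Rescale it to be integral, and set
\[
P=\{x\in\cC\mid \xi(x)\le\xi(\gamma x)\text{ for all }\gamma\in\Gamma\}.
\]

Apply Dickson's lemma to the vectors $(\xi(\gamma v_j))_j\in\ZZ_{\ge0}^r$. We get a finite set $S\subset\Gamma$ such that for every $\gamma\in\Gamma$, some $\sigma\in S$ satisfies $\xi\circ\sigma\le\xi\circ\gamma$ on $\Pi$. The rational polyhedral cones
\[
\Pi_\sigma=\{x\in\Pi\mid\xi(\sigma x)\le\xi(\tau x)\text{ for all }\tau\in S\},\qquad\sigma\in S,
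\]
cover $\Pi$ and satisfy $\sigma\Pi_\sigma\subset P$. So $Q=\bigcup_{\sigma\in S}\sigma\Pi_\sigma$ is a closed subset of $P$ that meets every orbit in $\cC$. In particular $\Gamma\cdot P=\cC$, and the convex cone $P$ has non-empty interior $P^\circ$.

Let $x\in P^\circ$ and $\gamma\ne\id$. The linear form $\xi\circ\gamma-\xi$ is non-zero and non-negative on $P$, so it is positive at $x$. Therefore $\gamma x\notin P$. This shows that $P$ is a fundamental domain. It also shows that $x\in Q$, since the orbit of $x$ meets $Q$. Taking closures gives $P=Q$. Thus the convex cone $P$ is generated by the finitely many generators of the cones $\sigma\Pi_\sigma$.
\end{proof}

\section{The nef cone of a fiber product over a curve}\label{sec-dec}

\begin{proof}[Proof of Theorem~\ref{thm-dec}]
Let $L=p_1^*L_1+p_2^*L_2$ be nef, and let $F_i$ and $F$ be the pullbacks to $W_i$ and $W$ of an ample class on $B$. A curve in a fiber of $\phi_i$ lifts to a curve in $W$ that is contracted by the other projection, so $L_i$ is non-negative on it. If $C_1\subset W_1$ and $C_2\subset W_2$ are curves dominating $B$, choose a curve $C\subset C_1\times_BC_2$ dominating $B$. The projection formula gives
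\[
\frac{L_1\cdot C_1}{F_1\cdot C_1}+\frac{L_2\cdot C_2}{F_2\cdot C_2}=\frac{L\cdot C}{F\cdot C}\ge0.
\]
So the infimum $a$ of the first quotient over all $C_1$ is finite, and the second quotient is always at least $-a$. Hence $L_1-aF_1$ and $L_2+aF_2$ are nef, and their pullbacks add up to $L$. The reverse inclusion is clear. The statement for ample cones follows, because a surjective linear map sends the interior of a full-dimensional convex set onto the interior of its image.
\end{proof}

\section{Construction of Schoen varieties}\label{sec-cons}

\subsection{The factor $W$ and its nef cone}\label{ssec-W}

Let $Z$ be a Fano manifold of dimension $n\ge2$, with an ample divisor $D$ such that $D$ and $M=-K_Z-D$ are globally generated. For general $s,t\in H^0(Z,D)$, put
\[
W=\{x_0s+x_1t=0\}\subset\PP^1\times Z,\qquad Y=\{s=t=0\}\subset Z.
\]
The projection $\eps\colon W\to Z$ is the blow-up of $Y$, which is smooth, non-empty and of codimension two. The fibers of $\phi\colon W\to\PP^1$ are the members of the pencil; they are ample in $Z$, hence connected. Each $y\in Y$ gives a section $\ell_y=\PP^1\times\{y\}$ of $\phi$. If $F$ is the class of a fiber and $E$ is the exceptional divisor, then
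\[
F=\eps^*D-E,\qquad -K_W=F+\eps^*M.
\]
There are three types of factors.
\begin{enumerate}
\item[(a)] $n\ge3$. Then $Y$ is connected, by (S3).
\item[(b)] $n=2$ and $M\not\sim0$. Then $M\cdot D>0$. As $K_W^2=2M\cdot D+M^2>0$, the nef class $-K_W$ is big. As $K_W\cdot F=-M\cdot D<0$, the generic fiber of $\phi$ has genus zero.
\item[(c)] $n=2$ and $M\sim0$. Then $K_W=-F$, and $\phi$ is a relatively minimal elliptic fibration on a rational surface of Picard number $10$.
\end{enumerate}
In type (c), we can make $Y$ connected by changing $Z$.

\begin{lemma}\label{lem-dp}
In type \textup{(c)}, the fibers of $\phi$ are integral, and $W\to\PP^1$ is the total space of the anticanonical pencil on a del Pezzo surface of degree one.
\end{lemma}

\begin{proof}
Recall that $\dim|-K_Z|=K_Z^2$. Consider a member $C_1+\dots+C_r$ of $|-K_Z|$ with $r\ge2$, where the $C_j$ are integral and not necessarily distinct. Riemann--Roch gives $p_a(C_j)\le h^0(K_Z+C_j)=0$. So $C_j\simeq\PP^1$ and $\dim|C_j|\le C_j^2+1=-K_Z\cdot C_j-1$. Such members therefore form finitely many families of dimension at most $K_Z^2-2$, and a general pencil avoids them.

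Now contract a single $(-1)$-curve $\ell=\ell_y$ by $W\to Z'$. The pullback of $-K_{Z'}$ is $F+\ell$. It has square $1$, and it is positive on every curve other than $\ell$, because the fibers are integral. So $Z'$ is a del Pezzo surface of degree one. The images of the fibers form its anticanonical pencil, and $W$ is the blow-up of the unique base point.
\end{proof}

\emph{From now on, in type \textup{(c)}, we replace $(Z,D)$ by $(Z',-K_{Z'})$, so that $Y$ is one point.} This changes neither $W$ nor $\phi$, and the formulas above remain valid with $M=0$. We make no further use of the global generation of $D$.

\begin{lemma}\label{lem-ray}
In type \textup{(a)}, every extremal ray $R$ of $\NE(Z)$ is spanned by a curve contained in a member of the pencil.
\end{lemma}

\begin{proof}
Suppose not. Then the fibers of the contraction of $R$ have dimension at most one, since a larger fiber would meet each member in at least a curve. So only finitely many curves of $R$ pass through any given point. Take a rational curve $C$ in $R$ with $d=D\cdot C$ minimal, and let $\pi\colon U\to V$ and $u\colon U\to Z$ be as in (S2). Then $u$ is finite, so $H=u^*D$ is ample. Since $M$ is nef, $m=\dim U$ satisfies
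\[
n\ge m\ge-K_Z\cdot C+n-2\ge d+n-2.
\]
Thus $d\le2$ and $m\ge d+1$.

Let $K=c_1(\omega_{U/V})$, and let $J$ be the bundle on $U$ of $d$-jets of sections of $H$ along the fibers of $\pi$. It has rank $d+1$, and its filtration by order of vanishing gives
\[
c(J)=\prod_{j=0}^d(1+H+jK).
\]
By assumption, every non-trivial linear combination of $s$ and $t$ pulls back to a non-zero section of $\OO_{\PP^1}(d)$ on every fiber of $\pi$. Such a section vanishes nowhere to order $d+1$. So the jets of $s$ and $t$ span a trivial subbundle of rank two in $J$, and $c_d(J)=c_{d+1}(J)=0$.

If $d=1$, this reads $2H+K=0$ and $H(H+K)=0$. Then $H^2=0$, which is absurd as $m\ge2$. If $d=2$, it reads
\[
3H^2+6HK+2K^2=0,\qquad H^3+3H^2K+2HK^2=0.
\]
Multiplying by $H^{m-2}$ and $H^{m-3}$ respectively and solving, we find
\[
H^{m-1}K=-\tfrac23H^m,\qquad H^{m-2}K^2=\tfrac12H^m.
\]
Since $\frac49<\frac12$, this contradicts (S4).
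\end{proof}

Let $G$ be the group of automorphisms of $W$ over $\PP^1$ in type (c), and the trivial group in types (a) and (b). Put
\[
\Pi=\begin{cases}
\RR_{\ge0}F+\eps^*\Nef(Z)&\text{in types (a) and (c),}\\
\Nef(W)&\text{in type (b).}
\end{cases}
\]

\begin{proposition}\label{pro-factor}
The cone $\Pi$ is generated by finitely many semiample classes, and $\Nef(W)=G\cdot\Pi$.
\end{proposition}

\begin{proof}
The first assertion follows from (S1). It remains to show, in types (a) and (c), that any nef class $L$ lies in $G\cdot\Pi$.

In type (a), the divisor $E$ is irreducible, so we can write $L=aF+\eps^*A$. We have $a=L\cdot\ell_y\ge0$. For a curve $C$ in a fiber of $\phi$, we have $A\cdot\eps(C)=L\cdot C\ge0$. So $A$ is nef by Lemma~\ref{lem-ray}, and $L\in\Pi$.

In type (c), we may assume that $L$ is not a multiple of $F$. Then $L\cdot F>0$ by the Hodge index theorem, so $(L+F)^2>0$. By adjunction, the $(-1)$-curves of $W$ are exactly the sections of $\phi$. A section $\ell$ with $L\cdot\ell\le c$ satisfies $\ell^2=-1$ and $1\le(L+F)\cdot\ell\le c+1$. By (S4), only finitely many integral classes satisfy these conditions. Hence $L\cdot\ell$ attains a minimum $a\ge0$ on the set of sections.

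Translations of the generic fiber extend to the relatively minimal model $W$, so $G$ acts transitively on the sections. We may therefore assume that the minimum is attained at $E$. The class $L-aF=L+aK_W$ is non-negative on all $(-1)$-curves, and on the part of $\NE(W)$ where $K_W\ge0$. It is thus nef by (S1). Having degree zero on $E$, it is the pullback of a nef class on $Z$. So $L\in\Pi$.
\end{proof}

\subsection{The fiber product $X=W_1\times_{\PP^1}W_2$}

Take two factors as in Subsection~\ref{ssec-W}, and index all their data by $i=1,2$.

\begin{definition}
Assume that $\phi_1$ and $\phi_2$ have no common critical value. The smooth connected variety
\[
X=W_1\times_{\PP^1}W_2=\{x_0s_1+x_1t_1=x_0s_2+x_1t_2=0\}\subset\PP^1\times Z_1\times Z_2
\]
is a \emph{Schoen variety}. If $\Delta\sim_\QQ-K_X$ is an effective $\QQ$-divisor, then $(X,\Delta)$ is a \emph{Schoen pair}.
\end{definition}

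Let $p_i\colon X\to W_i$ be the projections. Adjunction gives
\begin{equation}\label{eq-KX}
-K_X=p_1^*\eps_1^*M_1+p_2^*\eps_2^*M_2.
\end{equation}

\begin{proposition}\label{pro-N1}
The space $N^1(X)_\RR$ is the sum of $p_1^*N^1(W_1)_\RR$ and $p_2^*N^1(W_2)_\RR$.
\end{proposition}

\begin{proof}
Forgetting the factor $\PP^1$ gives a surjection $q$ from $X$ onto the ample divisor
\[
\overline X=\{s_1t_2-t_1s_2=0\}\subset Z_1\times Z_2.
\]
Its fiber over $(y_1,y_2)\in Y_1\times Y_2$ is the curve $\ell_{y_1,y_2}=\PP^1\times\{(y_1,y_2)\}$, and its other fibers are points. So $q_*\QQ=\QQ$ and $R^1q_*\QQ=0$, and the Leray spectral sequence gives an exact sequence
\[
H^2(\overline X,\QQ)\longrightarrow H^2(X,\QQ)\longrightarrow H^0(\overline X,R^2q_*\QQ).
\]
As $\dim(Z_1\times Z_2)\ge4$, the first group is $H^2(Z_1\times Z_2,\QQ)$ by (S3). It is spanned by divisor classes from $Z_1$ and $Z_2$, since these are Fano. Hence a line bundle $L$ on $X$ decomposes as required as soon as the locally constant function
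\[
\delta(y_1,y_2)=L\cdot\ell_{y_1,y_2}
\]
vanishes on $Y_1\times Y_2$.

The component of $E_i$ over a component of $Y_i$ has degree $-1$ on the curves $\ell_y$ that it contains, and degree $0$ on the others. Twisting $L$ by pullbacks of these divisors, we can thus make $\delta$ vanish, provided that it has the form $\delta_1(y_1)+\delta_2(y_2)$. So it suffices to show that $\delta(y_1,y_2)-\delta(y_1,y_2')$ does not depend on $y_1$.

If $W_2$ has type (a) or (c), then $Y_2$ is connected and this difference is zero. In type (b), the divisor $\ell_{y_2}-\ell_{y_2'}$ is principal on the generic fiber of $\phi_2$. It is therefore linearly equivalent to a sum $\sum n_jC_j$ of curves $C_j\subset\phi_2^{-1}(b_j)$. Pushing forward by the embedding $W_2\to X$, $(b,z)\mapsto(b,y_1,z)$, we get
\[
\delta(y_1,y_2)-\delta(y_1,y_2')=\sum_jn_j\,L\cdot(\{w_j\}\times C_j),\qquad w_j=(b_j,y_1)\in\phi_1^{-1}(b_j).
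\]
Each term is independent of the point $w_j$, because $\phi_1^{-1}(b_j)$ is connected.
\end{proof}

\begin{remark}
For Schoen's Calabi--Yau threefold, $q$ contracts a single curve, and we recover the Picard number $19=9+9+1$. The proof does not use the assumption on critical values, which explains why isogenies play no role. If $W_1=W_2$ is elliptic, the diagonal is an additional Weil divisor on the singular fiber product, but it is not $\QQ$-Cartier.
\end{remark}

\section{Application to the Cone Conjecture}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G_1\times G_2$ acts on $X$ factorwise. By Proposition~\ref{pro-N1}, Theorem~\ref{thm-dec} and Proposition~\ref{pro-factor},
\begin{equation}\label{eq-cover}
\Nef(X)=(G_1\times G_2)\cdot\Pi_X,\qquad\text{where }\ \Pi_X=p_1^*\Pi_1+p_2^*\Pi_2,
\end{equation}
and $\Pi_X$ is generated by finitely many semiample classes. So every nef class is a non-negative combination of classes of semiample Cartier divisors. This gives $\Nef(X)=\Nefp(X)=\Nefe(X)$.

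Next we check that $G_1\times G_2\le\Aut(X,\Delta)$. By symmetry it is enough to treat $G_1$, and we may assume that $W_1$ has type (c). The fibers of $p_2$ are then integral curves by Lemma~\ref{lem-dp}. Since $M_1=0$, the divisor $\Delta$ has degree zero on them by \eqref{eq-KX}. So every fiber of $p_2$ that meets the support of $\Delta$ is contained in it. As $G_1$ preserves each fiber of $p_2$, it preserves this support.

Let $\Gamma$ be the image of $\Aut(X,\Delta)$ in $\GL(N^1(X))$. It preserves $\Nef(X)$, so \eqref{eq-cover} gives $\Nef(X)=\Gamma\cdot\Pi_X$. The nef cone is closed and convex, has non-empty interior and contains no line. Proposition~\ref{pro-domain} now provides a rational polyhedral fundamental domain.
\end{proof}

\begin{remark}
Suppose that neither factor has type (b), as is the case when $K_X$ is trivial. Then \eqref{eq-cover} says that $\Nef(X)$ is the union of the translates, under $G_1\times G_2$, of the restriction to $X$ of the nef cone of the ambient Fano manifold $\PP^1\times Z_1\times Z_2$.
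\end{remark}

\begin{thebibliography}{GLSW}

\bibitem[BI09]{BI09} M.~C. Beltrametti and P.~Ionescu, \emph{A view on extending morphisms from ample divisors}, Contemp. Math. \textbf{496} (2009), 71--110.

\bibitem[Ch26]{Ch26} K.-W. Chen, \emph{Cohomology rings of fiber products of Lefschetz fibrations}, arXiv:2611.23272.

\bibitem[GLSW]{GLSW} C.~Gachet, H.-Y. Lin, I.~Stenger and L.~Wang, \emph{The effective cone conjecture for Calabi--Yau pairs}, arXiv:2406.07307.

\bibitem[GLW]{GLW} C.~Gachet, H.-Y. Lin and L.~Wang, \emph{Nef cones of fiber products and an application to the Cone Conjecture}, arXiv:2210.02779.

\bibitem[GM93]{GM93} A.~Grassi and D.~R. Morrison, \emph{Automorphisms and the K\"ahler cone of certain Calabi--Yau manifolds}, Duke Math. J. \textbf{71} (1993), 831--838.

\bibitem[Ka97]{Ka97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

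\bibitem[Ko91]{Ko91} J.~Koll\'ar, appendix to C.~Borcea, \emph{Homogeneous vector bundles and families of Calabi--Yau threefolds. II}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 83--91.

\bibitem[Ko96]{Ko96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[La04]{La04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lo14]{Lo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014), 1939--1962.

\bibitem[Mo93]{Mo93} D.~R. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque \textbf{218} (1993), 243--271.

\bibitem[Na91]{Na91} Y.~Namikawa, \emph{On the birational structure of certain Calabi--Yau threefolds}, J. Math. Kyoto Univ. \textbf{31} (1991), 151--164.

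\bibitem[Sc88]{Sc88} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[To08]{To08} B.~Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos. Math. \textbf{144} (2008), 1176--1198.

\bibitem[To10]{To10} B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010), 241--263.

\bibitem[Xu26]{Xu26} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
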